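# An elementary proof of the Gaussian identification rate and exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingber, Courtade and Weissman determined the least rate at which Gaussian data can be compressed so that quadratic similarity queries are answered reliably and without false negatives. Their proof relies on Lévy's isoperimetric inequality, a sphere-covering theorem and sharp estimates for spherical caps. We give a short proof that uses none of these. The converse follows from expanding $|sx+y|^2$ and from one volume inequality, which we prove by cutting boxes. The same inequality also yields the exact error exponent.

## 1. Introduction

### The theorems

Let $X$ and $Y$ be independent vectors of $n\ge2$ i.i.d. Gaussian coordinates, with a common mean and positive variances $\sigma_X^2$ and $\sigma_Y^2$. We subtract the mean and divide by $\sqrt n$. Then
$$X\sim N(0,\sigma_X^2I_n/n),\qquad Y\sim N(0,\sigma_Y^2I_n/n),$$
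and $x,y$ are *similar* if $|x-y|^2\le D$. Logarithms are to base 2.

A *scheme of rate $R$* consists of two Borel maps. The signature $T(x)$ takes at most $2^{nR}$ values. The answer $g(T(x),y)$ is *no* or *maybe*, and it must be *maybe* whenever $x$ and $y$ are similar. The *identification rate* $R_{\rm ID}$ is the infimum of the rates at which some sequence of schemes has $\Pr(\text{maybe})\to0$ on input $(X,Y)$.

For $r,q>0$ and unit vectors $u,v$,
$$ru\text{ and }qv\text{ are similar}\iff \langle u,v\rangle\ge c(r,q):=\frac{r^2+q^2-D}{2rq}.\tag{1}$$
Put $c_0=c(\sigma_X,\sigma_Y)$. The main theorem is [1, Theorem 1], which we prove with a strong converse.

**Theorem A.** *Let $D\ge0$ and $R>0$.*

*(a) If $2^{-R}>c_0$, every sequence of rate-$R$ schemes has $\Pr(\text{maybe})\to1$.*

*(b) If $2^{-R}<c_0$, some sequence of rate-$R$ schemes has $\Pr(\text{maybe})\to0$.*

*Consequently,*
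$$R_{\rm ID}=\begin{cases}0,&D<(\sigma_X-\sigma_Y)^2,\\[2pt] \log\dfrac{2\sigma_X\sigma_Y}{\sigma_X^2+\sigma_Y^2-D},&(\sigma_X-\sigma_Y)^2\le D<\sigma_X^2+\sigma_Y^2,\\[6pt] \infty,&D\ge\sigma_X^2+\sigma_Y^2.\end{cases}$$

The three cases are $c_0>1$, $0<c_0\le1$ and $c_0\le0$.

To state the exponent, define
$$I(\rho)=\frac{\rho^2-1-2\ln\rho}{2\ln2},\qquad L(r,q)=I(r/\sigma_X)+I(q/\sigma_Y),\qquad h(\phi)=-\log\sin\min\{\phi,\pi/2\}.$$
Let $\alpha=\arcsin 2^{-R}$. Where $c(r,q)\le1$, put
$$\theta(r,q)=\arccos\max\{c(r,q),0\},\qquad \Phi(r,q)=L(r,q)+h\big(\alpha+\theta(r,q)\big).$$

**Theorem B.** *Let $D>0$ and $R>R_{\rm ID}$. If $p_n$ is the infimum of $\Pr(\text{maybe})$ over rate-$R$ schemes, then*
$$\lim_{n\to\infty}-\tfrac1n\log p_n=\min_{0\le c(r,q)<1}\Phi(r,q).$$

This is [1, Theorem 2] after the substitution $r^2=\rho_X\sigma_X^2$, $q^2=\rho_Y\sigma_Y^2$. The assumption $D>0$ is implicit there, since otherwise the minimum is over an empty set.

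### Previous proofs

Both converses in [1] cite Lévy's isoperimetric inequality on the sphere. The direct parts cite Dumer's covering theorem [2], and both directions use the cap estimates of [3]. I know of no other published proof of either theorem. The finite-blocklength bounds of [4] follow the approach of [1], and the extension to correlated sources in [5] quotes its result. A finite-alphabet analogue of Theorem A, with a strong converse, is proved in [6] using the inherently typical subset lemma and the blowing-up lemma.

Two known substitutes for Lévy's inequality are relevant.

- Bai, Wu and Özgür [7] prove a sharp spherical blowing-up lemma, which would suffice for Theorem A(a). They use a Brenier or Knothe map, Stein's lemma, differential entropy and Marton's argument. That lemma does not address the exponentially small neighbourhoods needed for Theorem B.
- Arias-de-Reyna, Ball and Villa [8] derive spherical concentration by applying the Brunn–Minkowski inequality to midpoints. Midpoints do not give the sharp threshold (see Section 3).

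### What is new

The formulas are due to [1]. The contribution is the proof, which rests on two observations.

1. Replacing the midpoint in [8] by the unbalanced sum $sx+y$ gives the sharp converse in a few lines. This is a finite form of the classical derivation of Urysohn's inequality from Brunn–Minkowski.
2. The Hadwiger–Ohmann proof of Brunn–Minkowski [9; 10, Section 4] still works, with no extra step, when the weights in $sx+ty$ may depend on $(x,y)$. This reduces the isoperimetric content of Theorem B to one inner product in the plane. I have not seen this form of the inequality elsewhere.

We also condition on the exact norms of $X$ and $Y$. This removes the thick shells, projections and adjusted thresholds from the converses of [1].

Sections 2–4 are the complete proof of Theorem A. Beyond basic properties of volume, they use only the arithmetic–geometric mean (AM–GM) inequality, Chebyshev's inequality and the weak law of large numbers. Section 5 proves Theorem B.

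**Notation.** Volume is normalized so that the unit ball of $\mathbb R^n$ has volume 1, and $\mu$ is the uniform probability measure on the unit sphere. For a subset $E$ of the sphere, the *sector over $E$* is $\{\lambda u:u\in E,\ 0\le\lambda\le1\}$. Its volume is $\mu(E)$. Given $|X|$ and $|Y|$, the directions of $X$ and $Y$ are independent with law $\mu$.

## 2. Cutting boxes

Theorem A needs the following lemma only when $W$ is a single pair, in which case it is the Brunn–Minkowski inequality.

**Lemma 1.** *Let $A,B\subset\mathbb R^n$ be nonempty bounded measurable sets, and let $C$ be compact. Let $W$ be a finite set of pairs $(s,t)$ with $s\ge0$ and $t>0$. Suppose that for all $x\in A$ and $y\in B$, some $(s,t)\in W$ has $sx+ty\in C$. Then*
$$|W|\operatorname{vol}C\ \ge\ G(A,B):=\min_{(s,t)\in W}\big(s(\operatorname{vol}A)^{1/n}+t(\operatorname{vol}B)^{1/n}\big)^n.$$

*Proof.* First let $A$ and $B$ each be a finite union of axis-parallel boxes with nonempty disjoint interiors. Assume that

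$(*)$ for each box $P$ of $A$ and each box $Q$ of $B$, some $(s,t)\in W$ has $sP+tQ\subset C$.

We show by induction on the total number of boxes that
$$F(A,B):=\sum_{(s,t)\in W}\operatorname{vol}\big(C\cap(sA+tB)\big)\ \ge\ G(A,B).$$
This suffices, since $F(A,B)\le|W|\operatorname{vol}C$.

Suppose $A$ and $B$ are single boxes, with sides $a_k$ and $b_k$. By $(*)$, one term of $F$ is the whole volume of a box $sA+tB$. By AM–GM,
$$\prod_k\Big(\frac{sa_k}{sa_k+tb_k}\Big)^{1/n}+\prod_k\Big(\frac{tb_k}{sa_k+tb_k}\Big)^{1/n}\le1,$$
so that term is at least $G(A,B)$.

Otherwise one of the sets, say $A$, has at least two boxes. Some hyperplane $x_k=\xi$ separates two of them. It cuts $A$ into parts $A^-$ and $A^+$, each with fewer boxes than $A$, carrying fractions $p$ and $1-p$ of the volume. Choose a parallel hyperplane $x_k=\xi'$ that cuts $B$ into parts $B^-$ and $B^+$ with the same fractions. Neither part has more boxes than $B$, and $(*)$ is inherited. The sets $sA^-+tB^-$ and $sA^++tB^+$ lie on opposite sides of $x_k=s\xi+t\xi'$. Therefore
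$$F(A,B)\ge F(A^-,B^-)+F(A^+,B^+)\ge pG(A,B)+(1-p)G(A,B).$$

For general $A$ and $B$, take a grid of cubes of diameter $\eta$, and replace each set by the union of the cubes that meet it. This does not decrease $G$. Condition $(*)$ then holds with $C$ replaced by its closed neighbourhood of radius $\eta\max_W(s+t)$. As $\eta\to0$, the volume of that neighbourhood tends to $\operatorname{vol}C$. ∎

## 3. The converse: proof of Theorem A(a)

Choose $\max\{c_0,0\}<\gamma<a<2^{-R}$ and put $s=a-\gamma$. By the law of large numbers, $c(|X|,|Y|)\le\gamma$ with probability tending to 1. Condition on any values $|X|=r$, $|Y|=q$ with $c(r,q)\le\gamma$.

For each signature $i$, let $A_i$ be the sector over $\{u:T(ru)=i\}$ and let $B_i$ be the sector over $\{v:g(i,qv)=\text{no}\}$. Then $\sum_i\operatorname{vol}A_i=1$ and
$$\Pr(\text{no}\mid r,q)=\sum_i\operatorname{vol}A_i\,\operatorname{vol}B_i.$$

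There are no false negatives, so (1) and $\gamma>0$ give $\langle x,y\rangle\le\gamma$ for all $x\in A_i$ and $y\in B_i$. Hence
$$|sx+y|\le\sqrt{1+2s\gamma+s^2}\le1+s\gamma+s^2/2.$$
Suppose $\operatorname{vol}A_i\ge a^n$ and $B_i$ is nonempty. Lemma 1, with $W=\{(s,1)\}$ and $C$ the ball of this radius, gives
$$(\operatorname{vol}B_i)^{1/n}\le1+s\gamma+s^2/2-sa=1-s^2/2.$$
The sectors $A_i$ of volume less than $a^n$ have total volume at most $2^{nR}a^n$. Thus
$$\Pr(\text{no}\mid r,q)\le(2^Ra)^n+(1-s^2/2)^n,$$
which tends to 0 and does not depend on $r$ or $q$. ∎

The small weight $s$ is what makes the bound sharp. With equal weights the same argument needs $a>\sqrt{2+2\gamma}-1$, which is a stronger requirement than $a>\gamma$.

## 4. Achievability: proof of Theorem A(b)

As in [1], the signature quantizes the direction of $x$. The standard random covering argument is enough.

For unit vectors $u,w$, let $\delta(u,w)=\sin\angle(u,w)$ be the distance from $u$ to the line $\mathbb Rw$. Thus $u=\lambda w+e$ with $|\lambda|\le1$ and $|e|=\delta(u,w)$. Substituting one such decomposition into another shows that $\delta$ satisfies the triangle inequality.

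Let $\Omega(a)=\mu\{u:\delta(u,w)\le a\}$, the measure of two opposite caps. For $0<a\le1$,
$$a^{n-1}/n\le\Omega(a)\le na^{n-1}.\tag{2}$$
Indeed, the sector over the cap around $w$ is convex. It contains $0$, $w$ and an $(n-1)$-dimensional disc of radius $a$ perpendicular to the segment $[0,w]$. It also lies in the cylinder of radius $a$ around that segment. So its volume is between $\omega a^{n-1}/n$ and $\omega a^{n-1}$, where $\omega$ is the volume of the cylinder of radius 1. Dividing by the case $a=1$ gives (2).

**Lemma 2.** *Let $2^{-R}<a<1$. For large $n$ there are $M=\lfloor2^{nR}/n^2\rfloor$ unit vectors $w_i$ such that every unit vector $u$ has $\delta(u,w_i)\le a$ for some $i$.*

*Proof.* Fix $b\in(2^{-R},a)$ and draw the $w_i$ independently from $\mu$. The set of points at $\delta$-distance more than $b$ from every $w_i$ has expected measure
$$(1-\Omega(b))^M\le\exp(-Mb^n/n).$$
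This is doubly exponentially small. So by (2), for large $n$ and some choice of the $w_i$, the set has measure less than $\Omega(a-b)$. Every $u$ is then within $a-b$ of a point outside the set, and hence within $a$ of some $w_i$. ∎

**The scheme.** Choose $2^{-R}<a<\gamma<\min\{c_0,1\}$. Choose compact intervals $J_X,J_Y\subset(0,\infty)$, with $\sigma_X,\sigma_Y$ in their respective interiors, such that $c>\gamma$ on $J_X\times J_Y$.

If $x=ru$ with $r\in J_X$, let $T(x)$ be the first $i$ with $\delta(u,w_i)\le a$. Otherwise let $T(x)$ be an erasure symbol. To a query $y=qv$, answer *no* exactly when the signature is an index $i$, $q\in J_Y$, and $|\langle w_i,v\rangle|\le\gamma-a$.

If the answer is *no*, then
$$\langle u,v\rangle\le|\langle w_i,v\rangle|+a\le\gamma<c(r,q).$$
So by (1) there are no false negatives. For each $i$, the variable $\langle w_i,Y\rangle$ has mean 0 and variance $\sigma_Y^2/n$. Since $Y$ is independent of $T(X)$, Chebyshev's inequality gives
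$$\Pr(\text{maybe})\le\Pr(|X|\notin J_X)+\Pr(|Y|\notin J_Y)+\frac{\sigma_Y^2}{n(\gamma-a)^2(\min J_Y)^2}\longrightarrow0.$$
This completes the proof of Theorem A. ∎

**Remark.** This section did not use Gaussianity. The same scheme therefore works for all i.i.d. sources with the given common mean and variances. This also proves that Gaussian sources are the hardest to compress [1, Theorem 4], and that a single robust scheme attains the Gaussian rate [1, Section III-D].

## 5. The exponent: proof of Theorem B

### 5.1 Neighbourhoods of small sets

For a subset $E$ of the sphere, let $E_\phi$ be the closed set of unit vectors at angular distance at most $\phi$ from $E$.

**Lemma 3.** *Let $\beta,\phi,\varepsilon>0$ with $\beta+\phi+\varepsilon\le\pi/2$. There is a constant $K$, independent of $n$ and $E$, such that*
$$\mu(E)\ge2\sin^n\beta\quad\Longrightarrow\quad\mu(E_{\phi+\varepsilon})\ge\frac{\sin^n(\beta+\phi)}{K(1+\varepsilon)^n}.$$

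*Proof.* Call a pair $(s,t)$ *good* if $s\ge0$, $t>0$ and $s\sin\beta+t\ge\sin(\beta+\phi)$.

We first work in the plane. Let $\Sigma$ be the open set of nonzero points with norm less than $1+\varepsilon$ and polar angle less than $\phi+\varepsilon$ in absolute value. Consider $x=(\lambda,0)$ with $\frac12\le\lambda\le1$, and $y$ in the closed upper half of the unit disc. We claim that $sx+ty\in\Sigma$ for some good pair.

- If $y$ is on the horizontal axis, take $t=1$ and choose $s\ge0$ with $sx+y=(1,0)$.
- If $y$ has polar angle in $(0,\phi]$, take $(s,t)=(0,1)$.
- If $y$ has polar angle in $(\phi,\pi)$, write $(\cos\phi,\sin\phi)=sx+ty$ with $s,t>0$. The inner product of this equation with $(\sin\beta,\cos\beta)$ gives $\sin(\beta+\phi)\le s\sin\beta+t$.

The configurations $(x,y)$ form a compact set, and the condition $sx+ty\in\Sigma$ is open. So one finite set $W$ of good pairs serves all configurations. Put $K=|W|$.

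Now work in $\mathbb R^n$. Let $A=\{\lambda u:u\in E,\ \frac12\le\lambda\le1\}$, so that $\operatorname{vol}A=(1-2^{-n})\mu(E)\ge\sin^n\beta$. Let $B$ be the unit ball, and let $C$ be the sector over $E_{\phi+\varepsilon}$ dilated by $1+\varepsilon$. For $x\in A$ and $y\in B$, the claim, applied in a plane through $0$, $x$ and $y$, gives $(s,t)\in W$ with $sx+ty\in C$. Lemma 1 yields
$$K(1+\varepsilon)^n\mu(E_{\phi+\varepsilon})\ge\min_W(s\sin\beta+t)^n\ge\sin^n(\beta+\phi).\qquad∎$$

### 5.2 The norms and the minimum

We use two standard facts about the chi distribution. First, $|X|$ has density $\kappa_nr^{-1}2^{-nI(r/\sigma_X)}$, where $\kappa_n=2(n/2e)^{n/2}/\Gamma(n/2)\sim\sqrt{n/\pi}$. The same holds for $Y$, so
$$(|X|,|Y|)\text{ has density }2^{-nL(r,q)+o(n)},\text{ uniformly on compact subsets of }(0,\infty)^2.\tag{3}$$
Second, Chernoff's bound gives $\Pr(|X|\ge\rho\sigma_X)\le2^{-nI(\rho)}$ for $\rho\ge1$, and $\Pr(|X|\le\rho\sigma_X)\le2^{-nI(\rho)}$ for $\rho\le1$.

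Since $R>R_{\rm ID}$, we have $0<\alpha<\pi/2$ and $c_0>0$. The function $\Phi\ge L$ is continuous on $\{c\le1\}$, and $L$ has compact sublevel sets. So $\Phi$ attains a minimum $\Phi^*$ on $\{c\le1\}$. We check that it is attained with $0\le c<1$, so that $\Phi^*$ is the minimum in Theorem B.

- A point with $c=1$, that is, $|r-q|=\sqrt D$, is not a minimizer. Moving $q$ towards $r$ by a small $\eta$ changes $L$ by $O(\eta)$. It raises $\theta$, and so lowers $h(\alpha+\theta)$, by an amount of order $\sqrt\eta$.
- A point with $c<0$ can be moved straight towards $(\sigma_X,\sigma_Y)$ until $c=0$. The term $h(\alpha+\theta)$ stays zero. The function $L$ does not increase, because it is convex and minimal at $(\sigma_X,\sigma_Y)$.

### 5.3 Lower bound on $p_n$

Take a minimizer $(r_0,q_0)$ with $0\le c<1$, and put $\tau=\min\{\theta(r_0,q_0),\pi/2-\alpha\}>0$. Fix $0<\varepsilon<\min\{\alpha,\tau/2\}$. On a small compact neighbourhood $U$ of $(r_0,q_0)$ we have
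$$c<\cos(\tau-\varepsilon),\qquad L\le L(r_0,q_0)+\varepsilon.$$

Consider any scheme, and condition on norms $(r,q)\in U$. Among the cells $E=\{u:T(ru)=i\}$, those with $\mu(E)<2\sin^n(\alpha-\varepsilon)$ have total measure at most $2\cdot2^{nR}\sin^n(\alpha-\varepsilon)$. This is below $\frac12$ for large $n$.

If the direction of $X$ lies in a cell $E$ and that of $Y$ lies in $E_{\tau-\varepsilon}$, then (1) forces the answer *maybe*. Apply Lemma 3 to the large cells, with $\beta=\alpha-\varepsilon$ and $\phi=\tau-2\varepsilon$. This gives
$$\Pr(\text{maybe}\mid r,q)\ge\frac{\sin^n(\alpha+\tau-3\varepsilon)}{2K(1+\varepsilon)^n}.$$
Integrate over $U$ using (3), then let $n\to\infty$ and $\varepsilon\to0$. We obtain
$$\limsup_n-\tfrac1n\log p_n\le L(r_0,q_0)-\log\sin(\alpha+\tau)=\Phi^*.$$

### 5.4 Upper bound on $p_n$

Following [1], we also quantize the norm. By Chernoff's bound, there is a compact interval $H\subset(0,\infty)$ such that $(|X|,|Y|)\notin H^2$ with probability at most $4\cdot2^{-n\Phi^*}$. Cut $H$ into $n$ equal closed intervals. Fix $0<\varepsilon<\pi/2-\alpha$, and take the vectors $w_i$ of Lemma 2 with $a=\sin(\alpha+\varepsilon)$.

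If $x=ru$ with $r\in H$, its signature names the first interval $J$ containing $r$ and the first $i$ with $\delta(u,w_i)\le a$. Otherwise the signature is an erasure. There are at most $nM+1\le2^{nR}$ signatures for large $n$. Answer *maybe* exactly when the signature is an erasure, or $y$ is similar to some $r'u'$ with $r'\in J$ and $\delta(u',w_i)\le a$. There are no false negatives.

Condition on $X=ru$ and $|Y|=q$, where $r,q\in H$. Let $r^*$ minimize $c(\cdot,q)$ on $J$. If $c(r^*,q)>1$, the answer is *no*. Otherwise, by (1), the answer *maybe* requires $Y$ to make an angle at most $\alpha+\varepsilon+\theta(r^*,q)$ with the line $\mathbb Rw_i$. By (2), this has probability at most
$$n\,2^{-(n-1)\,h(\alpha+\varepsilon+\theta(r^*,q))}.$$

The function $h$ is bounded and Lipschitz on $[\alpha,\infty)$, the function $L$ is Lipschitz on $H^2$, and $|r-r^*|=O(1/n)$. So the product of this probability and the density (3) is at most
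$$2^{-n(\Phi(r^*,q)-O(\varepsilon)-o(1))}\le2^{-n(\Phi^*-O(\varepsilon)-o(1))},$$
uniformly in $(r,q)$. Integrate over $H^2$ and add the probability of its complement. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\liminf_n-\frac1n\log p_n\ge\Phi^*$. This proves Theorem B. ∎
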